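# A sharp limit to dynamical freezing in the driven Fano-Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far a periodic drive of a central site can suppress transport in a disordered environment. Earlier numerical work found almost perfect freezing at the "dark" frequencies of a square wave. We derive the law of the Floquet modes in the thermodynamic limit, for any waveform, frequency and coupling $m$, and prove that freezing is never perfect. At large root-mean-square amplitude $A$, a particle leaves its site with a long-time probability of at least $(\pi/4)m^2/A^2$ to leading order, whatever the drive. The constant is optimal. It is attained by a notched square wave, which is dark without tuning the frequency to the amplitude. A fast square wave at its dark frequencies leaves twice as much transport. We also obtain the saturation value of the entanglement entropy in these regimes and the heights of its jumps at the photon resonances.

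*Introduction.—* A single level coupled to many localized states restores some transport between them. This disordered central site model shows multifractal eigenstates and a logarithmic growth of entanglement [1]. It also describes inhomogeneously broadened emitters in a cavity [2]. Without a drive, the large-size limit of such models is well understood. Their eigenstate moments were calculated by supersymmetry [3], and their local spectra were described rigorously in terms of a Poisson process [4].

Hetterich, Schmitt, Privitera and Trauzettel [5] drove the central site with a square wave of amplitude $A$. Their numerics shows jumps in transport at the frequencies $\omega=W/n$, where $W$ is the disorder strength. Their main finding is an almost complete freezing at $\omega\approx A/(2n)$, which they attribute to a dark Floquet state [6] using a two-site model. That argument does not tell how much transport survives at long times in a large system, or whether another waveform does better. To our knowledge, both questions have remained open.

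We answer them for the full model. We first extend the Poisson description of Ref. [4] to a drive with any number of open photon channels. From it we calculate the residual transport, derive a lower bound valid for all periodic drives, and construct a drive that reaches the bound. All results are analytical. Proofs not given in the main text are in the Supplementary Material.

*Model.—* We consider

$$H(t)=\sum_{j=1}^L h_jc_j^\dagger c_j+\varepsilon(t)c_0^\dagger c_0+\frac m{\sqrt L}\sum_{j=1}^L(c_j^\dagger c_0+\text{h.c.}),\tag{1}$$

with $m>0$ and independent $h_j$ uniform in $[-W,W]$. The drive $\varepsilon$ is any bounded real function of period $\tau=2\pi/\omega$, and $A^2=\tau^{-1}\int_0^\tau\varepsilon^2dt$. Reference [5] treats $\varepsilon=A\,\mathrm{sgn}(\sin\omega t)$. We abbreviate $\rho=1/(2W)$ and $\lambda=\rho m^2$.

Let $U(t)$ be the single-particle propagator. The eigenvectors of $U(\tau)$, the Floquet modes at $t=0$, form the columns of a unitary matrix $V$. Their quasienergies are $E_\alpha$ and their weights are $B_{j\alpha}=|V_{j\alpha}|^2$.

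*Localization measures.—* Our first measure is the escape probability $1-|U_{jj}(t)|^2$, averaged over disorder and over all stroboscopic times. The Floquet spectrum is almost surely simple, so its thermodynamic limit is

$$p_\infty=\lim_{L\to\infty}\mathbb E\sum_\alpha B_{1\alpha}(1-B_{1\alpha}).\tag{2}$$

Our second measure is the entanglement entropy of the sites $1,\dots,L/2$, as in Ref. [5]. Initially a random half of the sites $1,\dots,L$ is occupied. We denote by $S_\infty$ the average over time, disorder and initial states. Statements about $S_\infty/L$ hold for both its upper and lower limits as $L\to\infty$.

For all parameters, the two measures obey

$$S_\infty/L\ge\frac{\ln2}8\,p_\infty .\tag{3}$$

In each of the limits (7), (9) and (11) below, they become proportional:

$$S_\infty/L\simeq\frac{\pi+2\mathcal G-3}{2\pi}\,p_\infty\approx0.314\,p_\infty .\tag{4}$$

Here $\mathcal G$ is Catalan's constant, and $\simeq$ means that the ratio tends to one.

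*Thermodynamic limit.—* Let $D=i\partial_t-\varepsilon(t)$ act on $\tau$-periodic functions, with basis $e_n=e^{-in\omega t}$. For $|E|<W$ set $E_n=E+n\omega$. We call channel $n$ *open* if $|E_n|<W$, and *closed* otherwise.

To each open channel we attach an independent Poisson process $\Pi_n$ of unit density on the real line. It represents the levels near $E_n$. We define

$$X_n=\lim_{a\to\infty}\sum_{y\in\Pi_n,\,|y|<a}\frac1y,\qquad Y_n=\sum_{y\in\Pi_n}\frac1{y^2},$$

and $X_n=0$ for closed channels. With $\ell(x)=\ln|(x+W)/(x-W)|$, let

$$T=\lambda\big[E+D-\lambda\,\mathrm{diag}\big(\ell(E_n)+X_n\big)\big]^{-1}.\tag{5}$$

As $L\to\infty$, a Floquet mode seen from a site of energy $E$ has amplitude $1$ on that site and $T_{n0}/y$ on the level $y\in\Pi_n$. More precisely, the limit (2) exists and equals

$$p_\infty=\langle1-Z\rangle,\qquad Z=\Big(1+\sum_{n\ \rm open}|T_{n0}|^2Y_n\Big)^{-1}.\tag{6}$$

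The brackets average over the $\Pi_n$ and over $E$ uniform in $[-W,W]$. Equation (6) holds at arbitrary coupling and frequency.

*Photon resonances.—* For a drive of zero mean, write

$$f(t)=e^{-i\int_0^t\varepsilon}=\sum_kf_ke^{-ik\omega t}.$$

The resolvent $G=(E+D)^{-1}$ then has elements $G_{n0}=\sum_kf_{n+k}f_k^*/(E-k\omega)$. At weak coupling, each of its poles inside the band contributes a logarithm. For a fixed drive with noninteger $W/\omega$, we find as $m\to0$

$$p_\infty=\pi\Lambda^2\frac{m^2}{W^2}\ln\frac Wm+O(m^2),\qquad\Lambda=\sum_{|k|\omega<W}|f_k|.\tag{7}$$

For the square wave, direct integration gives

$$|f_k|=\frac{2a}\pi\left|\frac{\sin[\pi(a-k)/2]}{a^2-k^2}\right|,\qquad a=\frac A\omega .\tag{8}$$

When $\omega$ falls below $W/k$, $\Lambda$ increases by $2|f_k|$. Together with Eq. (4), this gives the weak-coupling heights of the entropy jumps observed in Ref. [5]. For $\omega>W$ we have $\Lambda^2=|f_0|^2=1-\pi^2a^2/12+\dots$, which resums the high-frequency expansion of that work.

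*Dark Floquet states.—* The logarithm disappears exactly when $\Lambda=0$. For the square wave this requires $\omega>W$ and an even value of $A/\omega$. Whenever $\Lambda=0$, the limit $m\to0$ gives

$$p_\infty\simeq\frac{\pi m^2}{4W^2}\int_{-W}^WdE\sum_{n\ \rm open}|G_{n0}(E)|.\tag{9}$$

At the dark frequencies of the square wave only $n=0,\pm1$ can be open, and

$$\begin{aligned}G_{00}&=-\frac E{A^2-E^2}-\frac{2\omega A^2}{\pi(A^2-E^2)^2}\tan\frac{\pi E}{2\omega},\\|G_{\pm1,0}|&=\frac{2A}\pi\,\frac{A^2-EE_{\pm1}}{(A^2-E^2)(A^2-E_{\pm1}^2)}.\end{aligned}\tag{10}$$

These expressions reveal a second threshold, at $\omega=2W$. For $W<\omega<2W$ and large $A$, one-photon processes dominate and Eq. (9) becomes $m^2(2W-\omega)/(W^2A)$. For $\omega\ge2W$ they are absent, and Eq. (9) decays as $A^{-2}$.

For fast drives, weak coupling is not needed. Fix $m$ and $W$, and consider drives with $\varepsilon(t+\tau/2)=-\varepsilon(t)$ and $f_0=0$. If $\omega\to\infty$ with $A$ bounded by a power of $\omega$, then

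$$p_\infty\simeq\frac\pi4m^2r^2,\qquad r^2=\sum_{k\ne0}\frac{|f_k|^2}{k^2\omega^2}.\tag{11}$$

Following the geometric description of qubit pulses in Ref. [7], we view $\gamma(t)=\int_0^tf$ as a plane curve of unit speed and curvature $|\varepsilon|$. The condition $f_0=0$ says that this curve closes. Equation (11) then says that the residual transport measures its radius of gyration $r$.

The dark square wave traces two touching circles of radius $1/A$. Hence $r^2=2/A^2$ and $p_\infty\simeq\pi m^2/(2A^2)$.

*Limit to freezing.—* We now show that every periodic drive, at every frequency and coupling, satisfies

$$p_\infty\ge\int_0^1\tilde P\Big(\frac2{\eta u}\Big)du>0,\qquad\eta=\frac{m^2}{(W+M)^2},\tag{12}$$

where $M=\sqrt{A^2+m^2}$. The function $\tilde P$ is given explicitly in Eq. (S3). It is positive and even, decreases with $|x|$, and obeys $\tilde P(x)\simeq\pi/|x|$ at infinity. The bound is therefore $\simeq\pi\eta/4$ for small $\eta$.

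The reason is that $T_{00}$ cannot be small throughout the band. Let $g(z)$ be the diagonal element of $(z+i\partial_t-H)^{-1}$ in the time-independent state $|0\rangle$, at finite $L$ with site 1 removed. Then $T_{00}$ is the limit in law of $\lambda g(E)$.

The spectral measure of $g$ is a discrete probability measure with second moment at most $M^2$. Jensen's inequality gives $-\mathrm{Im}\,g(iv)\ge v/(v^2+M^2)$ for $v>0$.

For real $x$, the function $1/(g-x)$ preserves the upper half-plane. Its spectral measure has mass $1/|g'(E)|$ at each root of $g(E)=x$. Summing over the roots inside the band, we obtain

$$\frac v{v^2+W^2}\sum\frac1{|g'(E)|}\le\mathrm{Im}\frac1{g(iv)-x}\le\frac{v^2+M^2}v .$$

The choice $v^2=WM$ bounds the sum by $(W+M)^2$. For uniform $E$, the variable $g(E)$ thus has a probability density of at most $\rho(W+M)^2$. Passing to the limit,

$$\mathrm{Prob}\,(|T_{00}|<x)\le2x/\eta .\tag{13}$$

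Since $X_0$ enters Eq. (5) as a rank-one term, $1/T_{00}=b-X_0$ with $b$ real and independent of $\Pi_0$. Keeping only $n=0$ in Eq. (6) yields

$$p_\infty\ge\Big\langle\frac{Y_0}{Y_0+(b-X_0)^2}\Big\rangle=\big\langle\tilde P(1/T_{00})\big\rangle .$$

The equality is the Poisson identity (S4). By Eq. (13), $|T_{00}|$ stochastically dominates a uniform variable on $[0,\eta/2]$. This proves Eq. (12).

*Optimal drive.—* For any $\omega<A/2$, let $t_1=\tau/2-2\pi/A$ and define

$$\varepsilon(t)=\begin{cases}+A,&0<t<t_1,\\-A,&t_1<t<t_1+\pi/(3A),\\+A,&t_1+\pi/(3A)<t<\tau/2,\end{cases}\tag{14}$$

with $\varepsilon(t+\tau/2)=-\varepsilon(t)$. This is a square wave with one notch per half period. The pulse areas $\pi/3$ and $5\pi/3$ of the last two segments also occur in the CORPSE composite pulse [8].

The center of curvature $c(t)=\gamma-if/\varepsilon$ is constant between switches. It jumps by $2if/\varepsilon$ when $\varepsilon\to-\varepsilon$. The three jumps in each half period have a sum proportional to

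$$1-e^{i\pi/3}+e^{2\pi i/3}=0 .$$

Thus $c$ is periodic, and so is $\gamma$. The drive therefore has $f_0=0$ at *every* frequency $\omega<A/2$.

During the first segment, $A^2|\gamma-c(0^+)|^2=1$. On the next two it equals $5-4\cos\theta$, with $\theta$ covering $(0,\pi/3)$ and $(0,5\pi/3)$ at speed $A$. These two angular integrals add up to $10\pi$. The second half period contributes equally, so

$$A^2r^2\le\frac{At_1+10\pi}{At_1+2\pi}=1+\frac{8\omega}A .$$

We now choose $\omega=\sqrt{AW}$ and combine Eqs. (11) and (12). For all fixed $m$ and $W$,

$$\boxed{\ \lim_{A\to\infty}A^2\inf_\varepsilon p_\infty=\frac\pi4\,m^2\ }\tag{15}$$

The infimum runs over all periodic drives, of any frequency, with root-mean-square amplitude at most $A$. Equation (15) is our central result. It remains true under the stronger constraint $|\varepsilon(t)|\le A$.

*Conclusions.—* Dark Floquet states remove the logarithmic enhancement of transport, but no periodic modulation of the central potential freezes the environment. At large amplitude the smallest escape probability is $\pi m^2/(4A^2)$, independently of the disorder strength, and a notched square wave reaches it. By Eqs. (3) and (4), the entanglement entropy is always extensive, and its smallest density is also of order $m^2/A^2$. For the entropy we have fixed the optimal order but not the optimal constant. Our results take $t\to\infty$ before $L\to\infty$ and, as in Ref. [5], omit direct hopping within the environment.

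## Supplementary Material

### Details on the thermodynamic limit

*Absence of resonances.* Let $z_\alpha=e^{-iE_\alpha\tau}$. Almost surely, $\prod_\alpha z_\alpha^{k_\alpha}\ne1$ for every nonzero integer vector $k$ with zero sum.

To see this, multiply $\prod_\alpha z_\alpha^{k_\alpha}-1$ over all permutations of the eigenvalues. The result is symmetric in them, and hence real analytic on $(h_j)\in\mathbb R^L$. Put $h_j=x_j+N\omega$ with integer $N\to\infty$. The Riemann–Lebesgue lemma, applied to the Dyson series, gives $U(\tau)\to\mathrm{diag}(e^{-i\int_0^\tau\varepsilon},e^{-ix_j\tau})$. For generic $x_j$ the product is nonzero in this limit. Its zero set therefore has measure zero.

*Existence of $T$.* Split $\mathrm{diag}\,\ell(E_n)=\mathcal L_o+\mathcal L_c$ into its open and closed parts. Since $\ell$ decreases outside the band, $\partial_E\mathcal L_c\le0$. Between the thresholds $E_n=\pm W$, the discrete eigenvalues of $E+D-\lambda\mathcal L_c$ thus increase strictly with $E$. This operator is invertible for almost every $E$.

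Let $R$ be the open-channel block of its inverse, and let $X=\mathrm{diag}\,X_n$. Then $\det[1-\lambda R(\mathcal L_o+X)]$ is a nonzero polynomial in the $X_n$. These are independent Cauchy variables (see the next section), so $T$ exists almost surely.

*Statement.* Let $q_\alpha$ be the weight of mode $\alpha$ outside its two largest components. Let $q$ be the same quantity for the normalized vector with entries $1$ and $T_{n0}/y$. We prove that, for continuous $\Phi$ on $[0,1]^2$,

$$\lim_{L\to\infty}\mathbb E\sum_\alpha B_{1\alpha}\Phi(B_{1\alpha},q_\alpha)=\langle\Phi(Z,q)\rangle .\tag{S1}$$

Equation (6) is a special case. Below, $O_P$ denotes a bound in probability.

*Step 1: the environment.* Fix a nonexceptional $E$, and set $y_{nk}=L\rho(E_n-h_k)$ for $k\ge2$. For open $n$, these points converge jointly to the independent processes $\Pi_n$.

The part of $\sum_k1/y_{nk}$ with $|y_{nk}|>a$ has a mean tending to $\ell(E_n)$ and a variance of at most $2/a$. The corresponding part of $\sum_ky_{nk}^{-2}$ has a mean of at most $2/a$. The two sums therefore converge in law, jointly with the points, to $\ell(E_n)+X_n$ and $Y_n$.

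For closed $n$, the law of large numbers gives $\sum_k1/y_{nk}\to\ell(E_n)$. The convergence is uniform in $n$ because both sides are $O(1/|n|)$. Hence

$$M_L=E+D-\lambda\,\mathrm{diag}\Big(\sum_k1/y_{nk}\Big)$$

satisfies $\lambda M_L^{-1}\to T$ in law, in operator norm. Eliminating the sites $k\ge2$ also shows that $g(E)=(M_L^{-1})_{00}$.

*Step 2: a mode with quasienergy $E$.* We now vary $h=h_1$. A solution $e^{-iEt}\sum_nu_{jn}e^{-in\omega t}$ of the Schrödinger equation obeys

$$(E_n-h_j)u_{jn}=\frac m{\sqrt L}u_{0n},\qquad(E+D)u_0=\frac m{\sqrt L}\sum_{j\ge1}u_j .$$

Define $\Delta=\mathrm{diag}[(1-\delta_{n0})/(E_n-h)]$, with entry zero at $n=0$, and $\tilde T=\lambda(M_L-m^2\Delta/L)^{-1}$. For $|h-E|\le\omega/2$ we have $\|\Delta\|\le2/\omega$. Thus $\tilde T=\lambda M_L^{-1}+O_P(1/L)$, uniformly in such $h$.

With $u_{10}=1$, the equations reduce to

$$u_{0n}=\frac{\tilde T_{n0}}{\rho m\sqrt L},\qquad u_{kn}=\frac{\tilde T_{n0}}{y_{nk}},\qquad L\rho(E-h)=\tilde T_{00}(h).$$

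With probability tending to one, the intermediate value theorem gives a root $h_*$ of the last equation with $|h_*-E|\le L^{-1/2}$. The quasienergy is simple there, because $u_{10}=0$ forces $u=0$.

We evaluate this mode at $t=0$ using three estimates.

- By Cauchy–Schwarz, the harmonics $n\ne0$ on site 1 sum to $O_P(1/L)$ at all times. So do the closed channels on each site $k$, uniformly in $k$.
- The central amplitude is $O_P(L^{-1/2})$, since $u_0$ and $\partial_tu_0$ have this size in mean square.
- For large $L$, points with $|y_{nk}|\le a$ in different open channels belong to different sites. The remaining points contribute a vector of squared norm $O_P(1/a)$.

Letting $L\to\infty$ and then $a\to\infty$, we find $(B_{1\alpha},q_\alpha)\to(Z,q)$ in law for this mode. Moreover $B_{1\alpha}/w_\alpha\to1$ in probability, where $w_\alpha$ is its period-averaged weight on site 1.

*Step 3: spectral averaging.* An analytic family of unitary matrices has analytic eigenvalues and orthonormal eigenvectors [9]. The Hellmann–Feynman formula gives $dE_\alpha/dh=w_\alpha$.

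Take $\Phi\ge0$. In $\int\rho\,dh\sum_\alpha B_{1\alpha}\Phi$, keep only the branches $E=E_\alpha(h)+n\omega$ with $|E-h|\le L^{-1/2}$. For large $L$, at most one $n$ qualifies for each $\alpha$ and $h$. Changing variables from $h$ to $E$ bounds the integral from below by $\int\rho\,dE\,(B_{1\alpha}/w_\alpha)\Phi$, evaluated on the mode of Step 2 whenever it exists with $|h_*|<W$.

Fatou's lemma shows that the lower limit in Eq. (S1) is at least $\langle\Phi\rangle$. The same argument applies to $\max\Phi-\Phi$. Since $\sum_\alpha B_{1\alpha}=1$, this gives the opposite inequality and proves Eq. (S1).

### Details on the Poisson identity

Campbell's formula gives $\mathbb E\,e^{-vY_0+ikX_0}=\exp[-\sqrt v\,\varphi(k/\sqrt v)]$, where

$$\varphi(\kappa)=\int\frac{1-e^{-u^2}\cos\kappa u}{u^2}\,du=2\sqrt\pi\,e^{-\kappa^2/4}+\pi\kappa\,\mathrm{erf}\frac\kappa2 .$$

In particular $\mathbb E\,e^{ikX_0}=e^{-\pi|k|}$. Differentiation in $v$ shows that inserting $Y_0$ into the average multiplies it by $\sqrt{\pi/v}\,e^{-k^2/4v}$. We next use

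$$\frac1{Y_0+(b-X_0)^2}=\int_0^\infty dv\int\frac{d\kappa}{2\sqrt\pi}\,e^{-\kappa^2/4-vY_0+i\sqrt v\kappa(X_0-b)} .$$

Multiplying by $Y_0$, averaging and integrating over $v$ gives

$$P(b):=\mathbb E\frac{Y_0}{Y_0+(b-X_0)^2}=\int\frac{e^{-\kappa^2/2}\,d\kappa}{\varphi(\kappa)+i\kappa b}.\tag{S2}$$

After a rescaling and an integration by parts, $1-P$ is the static inverse participation ratio found by Ossipov [3].

Now put $\tilde\varphi=\varphi-\pi|\kappa|$. It is positive, since it decreases strictly to zero as $|\kappa|$ grows. Define

$$\tilde P(x)=\int\frac{e^{-\kappa^2/2}\,\tilde\varphi(\kappa)}{\tilde\varphi(\kappa)^2+\kappa^2x^2}\,d\kappa .\tag{S3}$$

Rescaling $\kappa$ by $1/|x|$ gives $\tilde P(x)\simeq\pi/|x|$. The Cauchy law of $X_0$ implies $\mathbb E[\tilde\varphi+i\kappa(b-X_0)]^{-1}=(\varphi+i\kappa b)^{-1}$. Taking real parts,

$$P(b)=\mathbb E\,\tilde P(b-X_0).\tag{S4}$$

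### Details on rare resonances

On the open channels, $T=(1-KX)^{-1}K$ with the Hermitian matrix $K=(1-\lambda R\mathcal L_o)^{-1}\lambda R$. Let $\Phi$ be Hölder continuous of exponent $3/4$ on $[0,1]$, with $\Phi(1)=0$, and set

$$I[\Phi]=\int\Phi\Big(\frac{y^2}{1+y^2}\Big)dy .$$

We claim that, for small $\vartheta=\|K\|$ and a bounded number of open channels,

$$\mathbb E\,\Phi(Z)=I[\Phi]\sum_n|K_{n0}|+O(\vartheta^{7/6}),\qquad\mathbb E\,q=O(\vartheta^{4/3}).\tag{S5}$$

Call a Poisson point *near* if $|y|<a=\vartheta^{2/3}$, and *far* otherwise. Let $X_n'$ be the far part of $X_n$, and $Y'$ the far part of $\sum_nY_n$. Then $\mathbb EX_n'^2$ and $\mathbb EY'$ are $O(1/a)$. Also $\mathbb EY'^{3/4}=O(a^{-1/2})$, by subadditivity for $|y|<1$ and Jensen's inequality for $|y|>1$.

Except with probability $O(\vartheta^{4/3})$, there is at most one near point and $\|X'\|\le1/(2\vartheta)$. On this event $K'=(1-KX')^{-1}K$ has norm at most $2\vartheta$. It differs from $K$ by at most $2\vartheta^2\|X'\|$, whose mean is $O(\vartheta^{5/3})$.

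If there is a near point $y$ in channel $n$, its amplitude $\xi=T_{n0}/y$ satisfies

$$\xi=\frac{K'_{n0}}{y-K'_{nn}},\qquad T_{l0}=K'_{l0}+K'_{ln}\xi .$$

If there is none, set $\xi=0$. In both cases the far points carry an unnormalized weight of at most $8\vartheta^2(1+|\xi|^2)Y'$. Both $q$ and $|Z-(1+|\xi|^2)^{-1}|$ are therefore at most $8\vartheta^2Y'$. This proves the bound on $q$. It also lets us replace $Z$ by $(1+|\xi|^2)^{-1}$ at a cost $O(\vartheta^{3/2}a^{-1/2})=O(\vartheta^{7/6})$.

A lone near point has density $1-O(a)$ and is independent of the far points. Extending its integral to the whole line costs another $O(\vartheta^{3/2}a^{-1/2})$ and gives $|K'_{n0}|\,I[\Phi]$. This proves Eq. (S5).

### Details on the weak-coupling and large-frequency limits

We integrate Eq. (S5) over $E$, using $I[1-Z]=\pi$. A discarded set of energies costs at most a constant times its measure.

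Let $E=k\omega+x$ with $|x|<\omega/2$. The normalized kernel vector $\phi$ of $k\omega+D$ has components $f_{n+k}$. The Schur complement with respect to $\phi$ gives

$$\begin{gathered}(E+D-\lambda\mathcal L_c)^{-1}=G_\perp+\frac{|\chi\rangle\langle\chi|}d,\\\chi=\phi+\lambda G_\perp\mathcal L_c\phi,\qquad d=x-\lambda\langle\phi|\mathcal L_c|\chi\rangle .\end{gathered}\tag{S6}$$

Here $G_\perp$ is the inverse on the orthogonal complement of $\phi$. We have $\partial_Ed=\langle\chi|1-\lambda\partial_E\mathcal L_c|\chi\rangle\ge1$.

*Equation (7).* We discard the exponentially small set where $\|\mathcal L_o+\mathcal L_c\|>\lambda^{-1/2}$. Around each pole $k\omega$ in the band, choose a fixed interval free of thresholds. Outside these intervals, $K=\lambda G+O(\lambda^{3/2})$.

Inside them, $G_\perp=O(1)$, $\chi=\phi+O(\lambda)$ and $d=x+O(\lambda)$. We discard $|x|<C\lambda$ with $C$ large. On the rest, $\vartheta=O(\lambda/|x|)$ and

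$$K_{n0}=\lambda f_{n+k}f_k^*/x+O(\lambda+\lambda^2/x^2).$$

All errors, including $\vartheta^{7/6}$, integrate to $O(\lambda)$. The open channels at this pole are those with $|n+k|\omega<W$. Summing over poles and channels gives $p_\infty=2\pi\rho\lambda\Lambda^2\ln(W/\lambda)+O(\lambda)$, which is Eq. (7).

*Equation (9).* If $\Lambda=0$, then $\phi$ has no open components. Near a pole, $\lambda R=\lambda G+O(\lambda^2+\lambda^3/|d|)$. We now discard only $|d|<\lambda^{3/2}$, a set of measure $O(\lambda^{3/2})$. On the rest $K=\lambda G+O(\lambda^{3/2})$ and $\vartheta=O(\lambda)$, so Eq. (9) holds with error $O(\lambda^{7/6})$. Its integral is positive, because $G_{00}$ decreases strictly.

*Equation (10).* The $G_{n0}$ are the Fourier coefficients of the periodic solution of $(E+D)u=1$. For even $A/\omega$, this solution on the two half periods is

$$u=\frac1{E-A}+\zeta e^{i(E-A)t},\qquad u=\frac1{E+A}-\zeta e^{i(E+A)(t-\tau/2)} .$$

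Continuity fixes $\zeta=2A/[(A^2-E^2)(1+e^{iEt})]$ evaluated at $t=\tau/2$. Integration gives Eq. (10).

*Equation (11).* For large $\omega$ only $n=0$ is open, and $\|\mathcal L_c\|=O(1/\omega)$. The antisymmetry of the drive gives $f(t+\tau/2)=f(\tau/2)f(t)^*$, so $|f_k|=|f_{-k}|$. Hence

$$G_{00}=-Er^2[1+O(\omega^{-2})].$$

Since $\sum|f_k|^2=1$ and $\sum|f_k|^2k^2\omega^2=A^2$, we also have $1/A\le r\le1/\omega$.

In Eq. (S6) with $k=0$, we have $e_0\perp\phi$ and $\|G_\perp e_0\|=O(r)$. Thus $\chi_0=O(r/\omega)$ and

$$R=-Er^2+O\Big(\frac{r^2}\omega+\frac{r^2}{\omega^2|d|}\Big).$$

We discard the sets $|d|<r^2/\omega$ and $|\ell(E)|>\omega^{1/2}$. Both have measure $o(r^2)$, because $1/r$ is bounded by a power of $\omega$. On the rest, $R=O(1/\omega)$ and $K=\lambda R[1+o(1)]$. The last error term integrates to $O(r^2\omega^{-2}\ln\omega)$. Therefore $\int|K|\,dE\simeq\lambda r^2W^2$ and $\int\vartheta^{7/6}dE=o(r^2)$, which proves Eq. (11).

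In all three limits, with $\Lambda>0$ in the first, these estimates also show that

$$\langle\Phi(Z)\rangle=\frac{p_\infty}\pi I[\Phi]+o(p_\infty),\qquad\langle q\rangle=o(p_\infty).\tag{S7}$$

### Details on the entanglement entropy

Let $\mathcal C=U\nu U^\dagger$, where the diagonal projector $\nu$ contains the initial occupations. The entropy is $S=\sum_is(c_i)$, where $s$ is the binary entropy and the $c_i$ are the eigenvalues of $\mathcal C$ restricted to the subsystem [10]. The block $\mathcal C_\times$ that connects the two parts has singular values $x_i=\sqrt{c_i(1-c_i)}$.

*Equation (3).* We use $s(c)\ge4\ln2\;c(1-c)$, the exchangeability of the sites, and $\mathcal C^2=\mathcal C$. They give

$$\mathbb ES\ge\ln2\;\mathbb E\sum_j\mathcal C_{jj}(1-\mathcal C_{jj})-O(1).$$

The initial occupations obey $\mathbb E\nu_k^2\le1/2$, and $\mathbb E\nu_k\nu_l\le1/4$ for $k\ne l$. Hence

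$$\mathbb ES\ge\frac{\ln2}4\Big(L-\mathbb E\sum_{jk}|U_{jk}|^4\Big)-O(1).$$

Let $Q=B^TB$. In the absence of resonances, the time average of $\sum_{jk}|U_{jk}|^4$ is $\sum_\alpha Q_{\alpha\alpha}^2+2\sum_{\alpha\ne\beta}Q_{\alpha\beta}^2$.

The matrix $Q$ is doubly stochastic and positive semidefinite, so $Q_{\alpha\beta}\le(Q_{\alpha\alpha}+Q_{\beta\beta})/2$. For $\alpha\ne\beta$ we also have $Q_{\alpha\beta}\le1/2$, since $B_{j\alpha}B_{j\beta}\le(B_{j\alpha}+B_{j\beta})/4$. Bounding $2Q_{\alpha\beta}$ by the sum of these two bounds, the time average is at most

$$\sum_\alpha\big[Q_{\alpha\alpha}^2+(\tfrac12+Q_{\alpha\alpha})(1-Q_{\alpha\alpha})\big]=L+1-\tfrac12\sum_\alpha(1-Q_{\alpha\alpha}).$$

The last sum has mean $Lp_\infty+o(L)$, which proves Eq. (3).

*Equation (4).* Resonant pairs were proposed as the source of entanglement in the static model [1]. We show that they determine it at all times in the present limits.

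Fix a small $\delta$. We write $F\lesssim x$ if $\limsup_L\mathbb EF/L\le[Cx+o(1)]p_\infty$, with $C$ independent of $\delta$. Applying Eqs. (S1) and (S7) to continuous majorants gives

$$\sum_{B_{j\alpha}<\delta^6}B_{j\alpha}\lesssim\delta^3,\qquad\sum_{B_{j\alpha}\ge1-2\delta}(1-B_{j\alpha})^{3/4}\lesssim\delta^{1/4},$$

$$\sum_{B_{j\alpha}<1-2\delta}B_{j\alpha}\lesssim\delta^{-1/2},\qquad\#\{\alpha:q_\alpha>\delta^8\}\lesssim0 .$$

Call a mode *clean* if $q_\alpha\le\delta^8$, and *single* if one of its weights is at least $1-2\delta$. Let $\alpha$ be clean but not single, with its largest weight on site $j$ and its second largest on site $k$.

Suppose that another clean mode $\beta$ has $B_{j\beta}\ge\delta^6$. Then $j$ is one of the two main sites of $\beta$. The other must be $k$. Otherwise, site $j$ would contribute at least $\delta^3/\sqrt3$ to the scalar product of the two modes and all other sites at most $2\delta^4$, contradicting orthogonality.

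We call $(j,k;\alpha,\beta)$ a *pair*. Its $2\times2$ submatrix of $V$ is within $O(\delta^8)$ of a unitary matrix. The rows $j$ and $k$ have a total weight of at most $2\delta^8$ on other modes, so distinct pairs are disjoint. The number of pairs is $\lesssim\delta^{-1/2}$.

If $\alpha$ has no such partner, row $j$ has a weight of at least $2\delta$ on unclean modes or on entries below $\delta^6$. Each row is the largest site of at most two clean modes. The number of modes that are neither paired nor single is therefore $\lesssim\delta^2$.

We define a unitary matrix $V_0$ as follows. On each pair it is the nearest $2\times2$ unitary. Each unpaired single mode is replaced by its main site, with the same phase. The remaining modes are matched arbitrarily to the remaining sites.

In the rest of this proof, $\|\cdot\|$ is the Schatten norm of order $3/2$. By concavity, $\|V-V_0\|^{3/2}$ is at most the sum of the $3/2$ powers of the column lengths. Hence

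$$\mathcal E:=\|V-V_0\|^{3/2}\lesssim\delta^{1/4}+\delta^6\delta^{-1/2}+\delta^2 .$$

Let $\mathcal C^0$ and $S^0$ be obtained by replacing $V$ with $V_0$ and keeping the quasienergies. At all stroboscopic times, $\|\mathcal C-\mathcal C^0\|\le4\|V-V_0\|$. Only pairs contribute to $\mathcal C^0_\times$. Denoting the two weights within a pair by $Z$ and $1-Z$,

$$\|\mathcal C_\times^0\|^{3/2}\le\mathcal M:=\sum_{\rm pairs}[4Z(1-Z)]^{3/4}\lesssim1 .$$

As a function of $x=\sqrt{c(1-c)}$, the entropy $s(c)$ has a derivative of at most $C\sqrt x$. By Mirsky's inequality [11], the $\ell^{3/2}$ distance between the ordered singular values of two matrices is at most their Schatten distance. Together with Hölder's inequality, this gives

$$|S-S^0|\le C(\mathcal M^{1/3}\mathcal E^{2/3}+\mathcal E)\lesssim\delta^{1/6},$$

uniformly in time.

A pair contributes to $S^0$ only if it straddles the cut and contains one particle. By exchangeability, this has a probability tending to $1/4$. Its entropy is then $s(4Z(1-Z)\sin^2\theta)$ with $\theta=(E_\alpha-E_\beta)t/2$. This angle equidistributes, because there are no resonances.

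Let $\Psi(Z)$ be the average of this entropy over $\theta$. It is Hölder continuous of exponent $3/4$, symmetric under $Z\to1-Z$, and zero at $Z=1$. By the counts above, $2\sum_{\rm pairs}\Psi(Z)$ differs from $\sum_{j\alpha}B_{j\alpha}\Psi(B_{j\alpha})$ by $\lesssim\delta^{1/4}$. Using Eq. (S7) and finally sending $\delta\to0$, we obtain

$$S_\infty/L\simeq\frac{I[\Psi]}{8\pi}\,p_\infty .$$

It remains to evaluate $I[\Psi]$. The substitution $x=(y-1/y)/2$ turns it into twice the average over $0<\theta<\pi/2$ of

$$\int s\Big(\frac{\sin^2\theta}{1+x^2}\Big)dx=2\pi\Big[1-\cos\theta+\sin^2\theta\,\ln\cot\frac\theta2\Big].$$

Since $\int_0^{\pi/2}\sin^2\theta\,\ln\cot(\theta/2)\,d\theta=\mathcal G-\tfrac12$, we find $I[\Psi]=4(\pi+2\mathcal G-3)$. This proves Eq. (4).

## References

[1] D. Hetterich, M. Serbyn, F. Domínguez, F. Pollmann and B. Trauzettel, arXiv:1701.02744.

[2] J. Dubail, T. Botzung, J. Schachenmayer, G. Pupillo and D. Hagenmüller, arXiv:2105.08444.

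[3] A. Ossipov, *Anderson localization on a simplex*, arXiv:1211.2643.

[4] M. Aizenman, M. Shamis and S. Warzel, *Resonances and partial delocalization on the complete graph*, arXiv:1405.3951.

[5] D. Hetterich, G. Schmitt, L. Privitera and B. Trauzettel, *Strong frequency dependence of transport in the driven Fano-Anderson model*, arXiv:1902.02596.

[6] X. Luo *et al.*, New J. Phys. **16**, 013007 (2014).

[7] J. Zeng, X.-H. Deng, A. Russo and E. Barnes, arXiv:1703.00816; J. Zeng and E. Barnes, arXiv:1802.10241.

[8] H. K. Cummins, G. Llewellyn and J. A. Jones, Phys. Rev. A **67**, 042308 (2003).

[9] T. Kato, *Perturbation Theory for Linear Operators* (Springer), Chap. II.

[10] I. Peschel, J. Phys. A **36**, L205 (2003).

[11] L. Mirsky, Quart. J. Math. **11**, 50 (1960).
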